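\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Undecidability of stochastic stability]{A short proof that stochastic
stability of cellular automata is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marsan and Sablik showed that no algorithm decides whether the Dirac mass on the
all-zero configuration is stochastically stable for a given cellular automaton
under uniform noise. We give a short and elementary proof of this theorem. It
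uses a one-dimensional automaton with a four-line rule and four symbols besides
those of a Turing machine. Under noise of size $\epsilon$, the stationary
probability that a cell is nonzero is $O(\sqrt{\epsilon})$ if the machine halts,
and is bounded away from $0$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic stability: motivation}

A deterministic system may have many invariant measures. One way to select among
them is to add a random noise of size $\epsilon$, and to keep only the limits of
invariant measures of the noisy system as $\epsilon\to0$. These limits are called
stochastically stable. The idea is classical in smooth dynamics \cite{Young02}.
It is also well suited to cellular automata (CA), many of which have a single
invariant measure once noise is added \cite{MST19}.

\subsection{Undecidability for noisy cellular automata}

Kurdyumov and Toom proved that ergodicity of probabilistic cellular automata is
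undecidable; see the survey \cite{Gacs23}. Marsan and Sablik
\cite[Theorem 6.1]{MS24a} obtained the corresponding result for the stochastic
stability of $\delta_0$, the Dirac mass on the all-zero configuration. In
\cite{MS24b}, they went on to realize a large class of sets of measures as
zero-noise limits.

Both papers use a symbol which the noise can write but the automaton cannot, and
which starts a Turing machine in a growing zone. When two zones meet, the younger
one survives. In \cite{MS24a}, following \cite{BDPST15,ENT22}, this is achieved
by an automaton of radius $40$ with four kinds of walls and with signals that
compare ages. The effect of the noise is then estimated with asymptotic
expansions of lacunary power series and a bound on the divisor function.

\subsection{A simpler reduction}

We keep the plan of \cite{MS24a}: an error writing $*$ starts the machine, the
symbol $0$ prevails exactly when the machine halts, and in that case a long-lived
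zone costs two errors. We also keep its description of the noise by independent
variables. The automaton and the estimates are different.

In our automaton, a cell becomes $0$ if and only if one of the two cells on its
left is $0$. This is the deterministic part of Stavskaya's process
\cite{SP68,Gacs23}, seen in a moving frame. The only exceptions occur at
motionless patterns, called sources, to the right of which a nonzero zone grows
and serves as a tape. A growing zone erases any source that it approaches, so
neither moving walls nor a comparison of ages is needed.

For the estimates, we look at one space-time square of side of order
$\epsilon^{-1/2}$. With probability bounded below, it contains just one or two
errors, of prescribed values and in prescribed regions. This settles the
non-halting case directly. In the halting case it gives an inequality
$\rho\le(1-c)\rho+O(\sqrt\epsilon)$ for the probability $\rho$ of a nonzero
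symbol. The only series in the proof is geometric, and apart from basic
probability we use only the undecidability of the halting problem.

\subsection{Description of the paper}

Section \ref{sec:def} fixes the definitions. Section \ref{sec:und} states the
theorem, builds the automaton and treats the two cases of the reduction. Section
\ref{sec:questions} lists two points that the construction does not address.

\section{Stochastic stability for cellular automata}\label{sec:def}

Intervals of cells or of times are intervals of integers. Let $\A$ be a finite
alphabet containing a symbol $0$. A CA with finite neighborhood
$\mathcal N\subset\Z$ is a map $F:\A^\Z\to\A^\Z$ of the form
$(Fx)_i=f(x_{i+\mathcal N})$, where $f:\A^{\mathcal N}\to\A$ is its local rule.
We say that $x$ \emph{reads} a word $w$ \emph{from} $j$ if
$x_j\cdots x_{j+|w|-1}=w$. We write $0^\infty$ for the all-zero configuration and
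$\delta_0$ for the Dirac mass on it.

The perturbation $F_\epsilon$ of $F$ by a \emph{uniform noise} is the Markov
kernel which applies $F$ and then, independently at each cell and with
probability $\epsilon$, redraws the symbol uniformly in $\A$. Let $\M_\epsilon$
be the set of its invariant probability measures, which is non-empty by
compactness. We do not assume that these measures are shift-invariant. The set
$\M_\epsilon$ is however closed under shifts, since $F_\epsilon$ commutes with
them.

\begin{defn}[\cite{MS24a}]
A measure is \emph{stochastically stable} if it is the weak limit of a sequence
$\pi_k\in\M_{\epsilon_k}$ with $\epsilon_k>0$ and $\epsilon_k\to0$. If there is
exactly one such measure, $F$ is \emph{strongly stochastically stable}.
\end{defn}

Note that $\pi_k$ converges weakly to $\delta_0$ if and only if
$\pi_k(x_i\ne0)\to0$ for every cell $i$.

\section{Undecidability}\label{sec:und}

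The first assertion below is \cite[Theorem 6.1]{MS24a}.

\begin{thm}\label{thm:main}
No algorithm decides, from the local rule of a one-dimensional CA, whether
$\delta_0$ is stochastically stable under uniform noise.

More precisely, from a Turing machine $M$ one can compute a CA $F$ with
neighborhood $[-3,2]$ which fixes $0^\infty$ and has the following property.
There are constants $\kappa,K>0$, depending only on $M$, such that for all
$0<\epsilon\le\frac12$, $\pi\in\M_\epsilon$ and $i\in\Z$:
\begin{enumerate}
\item if $M$ does not halt on the blank tape, then $\pi(x_i\neq0)\ge\kappa$;
\item if $M$ halts on the blank tape, then $\pi(x_i\neq0)\le K\sqrt\epsilon$.
\end{enumerate}
\end{thm}

In case (1) the measure $\delta_0$ is not stochastically stable, and in case (2)
it is the unique stochastically stable measure. The first assertion therefore
follows from the second, which we now prove.

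\subsection{Conventions on the Turing machine}

The machine $M$ has a set of states $Q$, an initial state $q_0$, a halting state
$q_\bot$ and a tape alphabet $\Gamma$ with blank symbol $\square$. By the usual
normalizations, we may assume that its tape has cells $1,2,\dots$, that the head
starts on cell $1$ and never leaves the tape, and that $M$ can only halt with its
head on cell $1$ and this cell blank.

Let $\B=\Gamma\sqcup(Q\times\Gamma)$ be the set of possible contents of a tape
cell, head included, and let $h=(q_\bot,\square)$. After one step, the content of
a cell is $\tau(a,b,c)$, where $a,b,c$ are the previous contents of its left
neighbor, of itself and of its right neighbor. Here $\tau:\B^3\to\B$ is read from
the table of $M$, with arbitrary values on triples that never occur, and the
missing neighbor of cell $1$ counts as blank.

Let $u_0$ be the empty word. For $k\ge1$, let $u_k\in\B^k$ be the content of the
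first $k$ cells after $k-1$ steps from the blank tape; the other cells then
contain $\square$. If $M$ does not halt, every $u_k$ is defined and none begins
with $h$. If $M$ halts, the sequence ends with a word $u_T$ which begins with $h$.

\subsection{Description of the CA}

\subsubsection{General description}

The alphabet is $\A=\B\sqcup\{0,*,L,R\}$, and $C=|\A|$. Put $\bar a=a$ for
$a\in\B$ and $\bar a=\square$ for the four other symbols. Define $g:\A^3\to\B$ by
\[
g(a,b,c)=\begin{cases}
\tau(\bar a,\bar b,\bar c)&\text{if }b\neq0,\\
\tau(\bar a,\square,\square)&\text{if }b=0\text{ and }a\neq R,\\
(q_0,\square)&\text{if }b=0\text{ and }a=R.
\end{cases}
\]

\begin{defn}
A cell $j$ is a \emph{source} of $x\in\A^\Z$ if the word $x_{j-2}\cdots x_{j+2}$
is $00{*}00$, or is $00LRa$ with $a\in\A\setminus\{h\}$. The automaton $F$ is
given by the first applicable line of
\begin{equation}\label{eq:rule}
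(Fx)_i=\begin{cases}
L&\text{if $i$ is a source of $x$},\\
R&\text{if $i-1$ is a source of $x$},\\
0&\text{if $x_{i-2}=0$ or $x_{i-1}=0$},\\
g(x_{i-1},x_i,x_{i+1})&\text{otherwise}.
\end{cases}
\end{equation}
\end{defn}

This CA is computable from $M$, has neighborhood $[-3,2]$ and fixes $0^\infty$.
Adjacent cells cannot both be sources, so $Fx$ reads $LR$ from every source of
$x$. Only the third line of \eqref{eq:rule} produces a $0$. Figure
\ref{fig:orbit} shows an orbit.

\begin{figure}[ht]
\[
\begin{array}{r|cccccccccccc}
t=9&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
8&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\bullet&\cdot\\
7&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\bullet&\bullet&\cdot&\cdot\\
6&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\bullet&\bullet&\bullet&\cdot&\cdot&\cdot\\
5&\cdot&\cdot&\cdot&\cdot&\bullet&\bullet&\bullet&\bullet&\cdot&\cdot&\cdot&\cdot\\
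4&\cdot&\cdot&L&R&h&\bullet&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot\\
3&\cdot&\cdot&L&R&\bullet&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&\cdot&\cdot&L&R&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&\cdot&L&R&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
0&\cdot&\cdot&*&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
\caption{\label{fig:orbit}The orbit of a single $*$ for a machine with $T=3$.
Small dots stand for $0$ and bullets for symbols of $\B$.}
\end{figure}

\subsubsection{Collisions}

A source needs two zeros on its left, so it disappears just before a zone coming
from the left can touch it. As a result, a computation goes on correctly as long
as its own source lasts, whatever the rest of the configuration contains.

\begin{lem}\label{lem:run}
Let $j$ be a source of $x$. If $x_j=*$, then $Fx$ reads $LRu_00=LR0$ from $j$. If
$x$ reads $LRu_k0$ from $j$, then $Fx$ reads $LRu_{k+1}0$ from $j$.
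\end{lem}

\begin{proof}
If $x_j=*$, the cells $j+1$ and $j+2$ contain $0$. They are not sources, so
$(Fx)_{j+2}=0$.

In the second case $u_k$ does not begin with $h$, because $j$ is a source, so
$u_{k+1}$ is defined. Let $z=j+k+2$ be the position of the final $0$. No cell of
$[j+1,z+1]$ is preceded by two zeros, so none is a source. Since $x_z=0$, we get
$(Fx)_{z+1}=0$. Each cell of $[j+2,z]$ is preceded by two nonzero symbols and
therefore applies $g$. For $k=0$, this writes $(q_0,\square)=u_1$. For $k\ge1$,
it applies $\tau$ to $u_k$ surrounded by blanks, as $g$ treats $R$ and $0$ as
blanks and ignores $x_{z+1}$ at the cell $z$. The result is $u_{k+1}$.
\end{proof}

\subsubsection{Perturbation}

Fix $0<\epsilon\le\frac12$ and $\pi\in\M_\epsilon$. Let $(E_i^t)_{i,t\in\Z}$ be
independent variables, equal to $\emptyset$ with probability $1-\epsilon$ and to
each $a\in\A$ with probability $\epsilon/C$. If $E_i^t=a\in\A$, we say that there
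is an \emph{error}, or an \emph{$a$-error}, at the point $(i,t)$. Since $\pi$ is
invariant, there is a stationary Markov chain $(X^t,E^t)_{t\in\Z}$ in which each
$X^t$ has law $\pi$, is independent of the errors after time $t$, and satisfies
\[
X_i^t=\begin{cases}(FX^{t-1})_i&\text{if }E_i^t=\emptyset,\\
E_i^t&\text{otherwise.}\end{cases}
\]
A source \emph{at time $t$} is a source of $X^t$. A point $(i,t)$ is
\emph{regular} if it has no error and neither $i-1$ nor $i$ is a source at time
$t-1$. A \emph{path} is a finite sequence of points with steps $(1,1)$ or $(2,1)$.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] If $j$ is a source at time $t$ but not at time $t-1$, then $E_j^t=*$
or $(E_j^t,E_{j+1}^t)=(L,R)$.
\item[(b)] If $X$ equals $0$ at the first point of a path and all the later
points are regular, then $X$ equals $0$ at its last point.
\end{enumerate}
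\end{lem}

\begin{proof}
The map $F$ never writes $*$, and it writes $L$ at $j$ or $R$ at $j+1$ only when
$j$ is a source. This gives (a). Point (b) follows by applying the third line of
\eqref{eq:rule} at each step.
\end{proof}

Let $n=\lceil\epsilon^{-1/2}\rceil$, so that $n\ge2$ and $1\le\epsilon n^2\le4$.
We use the window $W=[-16n,0]$, the square $\Lambda=[-16n,16n]^2$ and three
rectangles inside $\Lambda$:
\begin{gather*}
\Lambda_0=(-16n,-15n]\times(0,n],\qquad
\Lambda_*=(-2n,-n]\times(9n,10n],\\
V=[-3n,0]\times[9n,12n].
\end{gather*}
The displacement $(d,s)$ from a point of $\Lambda_0$ to a point of $V$ satisfies
$8n\le s\le12n\le d\le16n$, hence $s\le d\le2s$. Consequently,
\begin{equation}\label{eq:path}
\text{every point of $\Lambda_0$ is joined by a path to every point of $V$.}
\end{equation}
Consider the two events
\begin{itemize}
\item $G_0$: there is exactly one error in $\Lambda$ at positive times, and it is
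a $0$-error in $\Lambda_0$;
\item $G_*$: there are exactly two errors in $\Lambda$, a $0$-error in
$\Lambda_0$ and a $*$-error in $\Lambda_*$.
\end{itemize}
We have $|\Lambda|\le(33n)^2\le66^2/\epsilon$ and
$(1-\epsilon)^{1/\epsilon}\ge\frac14$, so $(1-\epsilon)^{|\Lambda|}\ge p$ for an
absolute constant $p>0$. Each prescribed error has $n^2$ possible positions, and
$n^2\epsilon/C\ge1/C$. Therefore
\begin{equation}\label{eq:prob}
P(G_0)\ge p/C\qquad\text{and}\qquad P(G_*)\ge p/C^2.
\end{equation}

\subsection{Case where the machine does not halt}

On the event $G_*$, either an old source has already made the cell $0$ nonzero,
or the $0$-error clears the way for a new source which does so.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We show that on $G_*$, one has $X_0^0\neq0$ or $X_0^{12n}\neq0$. By
\eqref{eq:prob}, this gives $2\pi(x_0\neq0)\ge p/C^2$. Since $\M_\epsilon$ is
closed under shifts, the statement follows with $\kappa=p/(2C^2)$.

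\smallskip
\emph{First case: some $j\in W$ is a source at time $0$.} There is no error in
$\Lambda$ up to time $0$, so by Lemma \ref{lem:basic}(a) the cell $j$ is a source
at all times in $[-16n,0]$. By induction on $k\in[0,16n]$, the configuration
$X^{-16n+k}$ has no $0$ on $[j,j+k]$. Indeed, at the next step the cells $j$ and
$j+1$ receive $L$ and $R$, while each cell of $[j+2,j+k+1]$ is preceded by two
nonzero symbols and so receives a nonzero symbol. Taking $k=16n$ gives
$X_0^0\neq0$.

\smallskip
\emph{Second case: $W$ contains no source at time $0$.} Let $(j,t)\in\Lambda_*$
be the position of the $*$-error. By Lemma \ref{lem:basic}(a), no cell of $W$ is
a source during $[0,12n]$, except possibly $j$ from time $t$ on. Hence every
point of $(-16n,0]\times(0,12n]$ is regular, apart from the two errors and
possibly the points $(j,s)$ and $(j+1,s)$ with $s>t$. Now consider the points
\[
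(j+1,t),\quad(j+2,t),\qquad\text{and}\qquad
(j-2,s),\quad(j-1,s)\quad\text{for }t\le s\le12n.
\]
They lie in $V$, so by \eqref{eq:path} each is the end of a path starting at the
$0$-error. Both coordinates increase strictly along this path, so it meets only
regular points after its start. By Lemma \ref{lem:basic}(b), $X$ equals $0$ at
all the listed points.

In particular $j$ is a source at time $t$, with $X_j^t=*$. By Lemma \ref{lem:run}
and induction on $k\ge0$, as long as $t+1+k\le12n$, the configuration $X^{t+1+k}$
reads $LRu_k0$ from $j$ and has $j$ as a source. Indeed, this word lies within
$[-2n,2n]$, where it meets no error; it is preceded by two zeros; and $u_k0$ does
not begin with $h$. At time $12n$ we have $k\ge2n-1$, so $LRu_k$ covers
$[j,j+2n]$, which contains $0$. Thus $X_0^{12n}\neq0$.
\end{proof}

\subsection{Case where the machine halts}

Recall that $u_T$ begins with $h$.

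\subsubsection{Sources}

A source can only last long if two errors occurred near its birth. This has
probability $O(\epsilon^2)$, and the source is then erased by the noise after a
mean time $O(1/\epsilon)$. The next lemma makes this count precise.

\begin{lem}\label{lem:rare}
Let $K_1=T+1+C(T+3)^4$. For all $j,t\in\Z$, the probability that $j$ is a source
at time $t$ is at most $K_1\epsilon$.
\end{lem}

\begin{proof}
If $j$ is a source at time $t$, call its \emph{age} the largest $\ell\ge0$ such
that $j$ is a source at all times in $[t-\ell,t]$. No $0$-error occurs in cell
$j$ during this interval, so the age is almost surely finite. Fix $\ell$ and put
$s=t-\ell$. By Lemma \ref{lem:basic}(a), age $\ell$ requires an error at $(j,s)$,
so it has probability at most $\epsilon$.

If $\ell>T$, age $\ell$ requires at least two errors in the rectangle
$[j,j+T+2]\times[s,s+T+1]$. Indeed, suppose that the error at $(j,s)$ is the only
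one. Then it is a $*$-error by Lemma \ref{lem:basic}(a). Applying Lemma
\ref{lem:run} at the times $s,\dots,s+T$ shows that $X^{s+T+1}$ reads $LRu_T0$
from $j$. So $j$ is not a source at time $s+T+1\le t$, a contradiction.

The probability of two errors in this rectangle is at most $(T+3)^4\epsilon^2$.
Independently, cell $j$ must have no $0$-error at the $\ell-T-1$ times in
$(s+T+1,t]$. Summing over $\ell$, the probability to be bounded is at most
\[
(T+1)\epsilon+(T+3)^4\epsilon^2\sum_{\ell>T}
\Bigl(1-\frac\epsilon C\Bigr)^{\ell-T-1}=K_1\epsilon.\qedhere
\]
\end{proof}

\subsubsection{Nonzero symbols}

Sources are now too rare to stop a $0$ on its way to the point $(0,12n)$. Such a
$0$ may come from the configuration at time $0$ or, independently, from an error.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $D$ be the event that $W$ contains a source at time $0$, or that one of the
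points $(-12n+s,s)$ with $1\le s\le12n$ is not regular. By Lemma \ref{lem:rare}
and a union bound,
\[
P(D)\le(16n+1)K_1\epsilon+12n(1+2K_1)\epsilon\le53K_1n\epsilon
\le106K_1\sqrt\epsilon.
\]
Outside $D$, Lemma \ref{lem:basic}(b) gives $X_0^{12n}=0$ in each of the
following two situations.
\begin{itemize}
\item If $X_{-12n}^0=0$, we use the path $(-12n+s,s)_{0\le s\le12n}$.
\item If $G_0$ holds, then by Lemma \ref{lem:basic}(a) the window $W$ contains no
source during $[0,12n]$. So every point of $(-16n,0]\times(0,12n]$ other than the
$0$-error is regular, and we use a path from this error to $(0,12n)\in V$, given
by \eqref{eq:path}.
\end{itemize}
Since $G_0$ is independent of $X^0$, it follows from \eqref{eq:prob} that
\[
\pi(x_0\neq0)=P(X_0^{12n}\neq0)
\le\Bigl(1-\frac pC\Bigr)\pi(x_{-12n}\neq0)+106K_1\sqrt\epsilon.
\]
This inequality also holds for every shift of $\pi$. Hence
$\rho=\sup_i\pi(x_i\neq0)$ satisfies $\rho\le(1-p/C)\rho+106K_1\sqrt\epsilon$,
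that is, $\rho\le K\sqrt\epsilon$ with $K=106K_1C/p$.
\end{proof}

\begin{rem}
The problem is also undecidable in each dimension $d\ge2$. Let $F$ act separately
on every line of $\Z^d$ parallel to the first axis. The marginal on such a line
of an invariant measure of the perturbed automaton belongs to $\M_\epsilon$, so
the bounds (1) and (2) still hold.
\end{rem}

\section{Remaining questions}\label{sec:questions}

\begin{itemize}
\item Theorem \ref{thm:main} also shows that it is undecidable whether a CA is
strongly stochastically stable with stable measure $\delta_0$. When $M$ does not
halt, our proof, like that of \cite{MS24a}, excludes $\delta_0$ but does not say
how many stable measures there are. For which non-halting machines is the
automaton \eqref{eq:rule} strongly stochastically stable?
\item Here the neighborhood is fixed and the alphabet grows with $M$. Is there an
equally short reduction over a binary alphabet? A direct block coding does not
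preserve our argument, which needs a single error to be able to start a
computation.
\end{itemize}

\end{document}
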